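\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of linear and superlinear spread\\
for the stochastic combustion growth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Place independent $\mu$-distributed numbers of particles on the sites of
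$\Z^d$. The particles at the origin move as continuous-time simple random
walks, and every other particle starts to do so when its site is first
visited. Bezborodov and Krueger found one condition on $\mu$ under which the
visited set spreads linearly and two under which it spreads superlinearly. We
give a short self-contained proof of their theorem. Linear spread follows
from a first moment bound conditional on the initial configuration.
Superlinear spread follows from the law of large numbers and the
Borel--Cantelli lemma, and it requires only that the logarithmic moment of
$\mu$ be infinite. In dimension one this settles the cases they left open.
\end{abstract}

\section{Introduction}

Let $d \in \N = \{1,2,\dots\}$, and let $\mu$ be a probability measure on
$\N \cup \{0\}$ with $\mu(0) < 1$. Each site $x \in \Z^d$ initially holds
$\eta(x)$ particles, these numbers being independent with law $\mu$. If the
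origin $\0$ is empty, one particle is put there. At time $0$ only the
particles at $\0$ are active. Active particles move as independent simple
random walks with jump rate one. Any other particle sleeps until an active
particle visits its site, and is active from then on. This is the stochastic
combustion growth process, or continuous-time frog model. We write $\A_t$ for
the set of sites that active particles have visited up to time $t$.

\begin{defi}\label{def spread}
The spread is \emph{linear} if for some deterministic $C>0$, a.s.
$\A_t \subset [-Ct,Ct]^d$ for all large $t$. It is \emph{superlinear} if for
each $C>0$, a.s. there are arbitrarily large $t$ with
$\A_t \not\subset [-Ct,Ct]^d$.
\end{defi}

Our purpose is to give a short proof of the following result.

\begin{thm}[{Bezborodov and Krueger \cite[Theorem 1.2]{BK24}}]\label{thm main}
The following statements hold in every dimension $d$.
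\begin{itemize}
\item[(i)] The spread is linear if, for some $B>1$,
\begin{equation}\label{cond i}
\sum_{m=1}^\infty \big[\mu\big([B^m,\infty)\big)\big]^{1/d} < \infty .
\end{equation}
\item[(ii)] The spread is superlinear if, for every $B>1$,
\begin{equation}\label{cond ii}
\sum_{m=1}^\infty \prod_{n=1}^m \mu\big([0,B^n]\big) < \infty .
\end{equation}
\item[(iii)] The spread is superlinear if, for some $B>1$,
\begin{equation}\label{cond iii}
\sum_{n=1}^\infty \mu\big([B^{n\ln^2 n},\infty)\big) = \infty .
\end{equation}
\end{itemize}
\end{thm}

For one particle per site, Ram\'irez and Sidoravicius \cite{RS04} proved a
shape theorem. Alves, Machado, Popov and Ravishankar \cite{AMPR01} proved one
in discrete time for general $\mu$, and noted that their method extends to
continuous time when $\eta$ is bounded. For very heavy tails the
continuous-time process can visit infinitely many sites in finite time
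\cite{BDK21, BDK22}.

The only earlier proof of Theorem \ref{thm main} that we know of is the one
in \cite{BK24}. It consists of four arguments. Item (i) for $d=1$, item (ii)
and item (iii) are obtained from a one-sided Boolean percolation model, whose
three regimes are translated into conditions on $\mu$ by two-sided large
deviation estimates. Item (iii) also needs a bound on the longest pause of
the front. Item (i) for $d \geq 2$ is obtained by separating the fast and
slow parts of the particle trajectories and applying Martin's theorem
\cite{Mar02} on the greedy lattice animals of \cite{CGGK93}.

The proof below consists of two arguments, one for each type of spread. It
needs no Boolean percolation, no division into fast and slow sites, and no
theorem on lattice animals. The results it quotes are the strong law of large
numbers, Kolmogorov's $0$--$1$ law, the Borel--Cantelli lemma and textbook
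facts about the simple random walk.

Several ingredients come from earlier work, above all from the study of
Deijfen's growth model by Gou\'er\'e and Marchand \cite{GM08}. Lemma
\ref{lem greedy} is not new: it follows from \cite{Mar02}, and the proof we
include is a lattice version of the proof of \cite[Theorem 1.2]{GM08}. The
plan of deducing superlinear growth from at least linear growth and the
Borel--Cantelli lemma is also in \cite{GM08}. A single site with
exponentially many particles is exploited in \cite[Theorem 1.2]{AMPR01}.
Summing Laplace transforms over lines of descent is the classical way to
bound the speed of a branching process \cite{Kin75}. Bounding a front from
below by the hitting times of a few walks is done in \cite{CQR07}. The use of
one site in each hyperplane comes from \cite[Proposition 2.3]{BK24}, see also
\cite{RS04}.

Section \ref{sec discussion} contains a stronger form of (ii) and (iii),
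outlines of the proofs, and notation. The estimate on the initial
configuration is proved in Section \ref{sec greedy}, and (i) in Section
\ref{sec linear}. Superlinear spread is established in Section
\ref{sec superlinear}, and (ii) and (iii) are deduced in Section
\ref{sec series}.

\section{Further discussion and the ideas of the proof}\label{sec discussion}

Items (ii) and (iii) need not be treated separately. Both are special cases
of the next theorem.

\begin{thm}\label{thm super}
Let $d \geq 1$. If $\sum_{k \geq 1} \mu(k) \ln k = \infty$, then the spread
is superlinear.
\end{thm}

For $d=1$, condition \eqref{cond i} says exactly that this series converges
(see \eqref{integral test} below). So Theorem \ref{thm super} and (i) of
Theorem \ref{thm main} give the following dichotomy, which was tentatively
conjectured in \cite[Remark 5.1]{BK24}.

\begin{cor}
For $d=1$ the spread is linear if $\sum_{k \geq 1} \mu(k) \ln k < \infty$,
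and superlinear otherwise.
\end{cor}

\subsection{Brief outlines of the proofs}

\emph{Linear spread.} Every visited site is reached along a chain of sites,
each woken by a particle from the previous one. A plain union bound over the
chains and the particles fails, because $\eta(x)$ may have infinite mean. We
therefore condition on $\eta$ first. The number of ways to choose the
particles along a chain is then the product of the $\eta(x)$ on it. Under
\eqref{cond i} this product is at most exponential in the length of the
chain, and so is the number of chains. At a high enough speed, the
exponential cost of running along the chain beats both factors.

\emph{Superlinear spread.} The first of three independent walks to advance by
$m$ does so in mean time $O(m^2)$. A relay between the sites holding at least
three particles therefore moves at a positive speed, and it meets fresh sites
$y_1, y_2, \dots$ on its way. If the logarithmic moment is infinite, then for
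any $B$ infinitely many $y_k$ hold at least $B^k$ particles. Given $R$, for
large $B$ one of these particles has a good chance to advance by $Rk$ in time
$k$.

\subsection{Notation and conventions}

For $x \in \Z^d$, let $|x|$ be its $\ell^1$-norm and $\bar x$ its first
coordinate. From now on $\eta(\0) \geq 1$ includes the added particle, if
there is one. Let $S$ and $S^{(x,j)}$, $x \in \Z^d$, $j \in \N$, be rate one
simple random walks started at $\0$, independent of each other and of $\eta$.
The $j$-th particle from $x$ is at $x + S^{(x,j)}_t$ when it has been active
for time $t$. The random elements
\[
\omega_x = \big(\eta(x), S^{(x,1)}, S^{(x,2)}, \dots\big), \qquad x \in \Z^d,
\]
are independent, and for $x \neq \0$ they have a common law $\nu$.

We use the usual first passage description of the process, as in
\cite{AMPR01}. With $\inf \varnothing = \infty$, put
\[
T(x,y) = \inf\big\{t \geq 0 : x + S^{(x,j)}_t = y
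\text{ for some } j \leq \eta(x)\big\}.
\]
A \emph{chain} is a sequence $\gamma = (x_0,\dots,x_k)$, $k \geq 0$, of
distinct sites with $x_0 = \0$. Consecutive sites need not be neighbors. The
length and the passage time of $\gamma$ are
\[
|\gamma| = \sum_{i=1}^k |x_i - x_{i-1}|, \qquad
T(\gamma) = \sum_{i=1}^k T(x_{i-1},x_i).
\]
The time $\sigma(y)$ of the first visit to $y$ and the visited set are given by
\begin{equation}\label{fpp}
\sigma(y) = \inf\{T(\gamma) : \gamma \text{ ends at } y\}, \qquad
\A_t = \{y : \sigma(y) \leq t\}.
\end{equation}
Indeed, the endpoint of any chain $\gamma$ is visited by time $T(\gamma)$,
and tracing back who woke whom gives a chain with equality. If infinitely
many sites are visited in finite time, we take \eqref{fpp} as the definition
from that time on. Such an explosion then counts as superlinear spread, as it
does in \cite{BK24}. Extending a chain that ends at $x$ by $y$, or cutting it
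at $y$ if it already contains $y$, we get
\begin{equation}\label{triangle}
\sigma(y) \leq \sigma(x) + T(x,y).
\end{equation}

Finally, for $x \neq \0$ let $X_x = \ln(\eta(x) \vee 1)$, and let $X$ have
the same law. For $u>0$ set $p(u) = \PP{X \geq u} = \mu([e^u,\infty))$. Since
$p$ is bounded and non-increasing, for all $B>1$ and $\alpha>0$
\begin{equation}\label{integral test}
\sum_{m=1}^\infty \big[\mu\big([B^m,\infty)\big)\big]^{\alpha} < \infty
\quad \Longleftrightarrow \quad
\int_0^\infty p(u)^{\alpha}\, du < \infty .
\end{equation}
For $\alpha = 1$ the integral equals $\E X = \sum_{k \geq 1} \mu(k)\ln k$.

\section{Greedy chains: a linear bound}\label{sec greedy}

This section concerns only the initial configuration. For $n \geq 0$ define
\[
G_n = \max\Big\{ \sum_{i=1}^k X_{x_i} :
(x_0,\dots,x_k) \text{ is a chain of length at most } n \Big\}.
\]

\begin{lem}[\cite{Mar02, GM08}]\label{lem greedy}
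If \eqref{cond i} holds for some $B>1$, then there is a deterministic
$K<\infty$ such that a.s. $G_n \leq Kn$ for all large $n$.
\end{lem}

\begin{proof}
Changing finitely many $X_x$ changes $G_n$ by an amount bounded in $n$. By
the $0$--$1$ law, $\limsup_n G_n/n$ is a.s. constant, so it suffices to show
that it is a.s. finite. By \eqref{integral test},
$\int_0^\infty p(u)^{1/d}\,du < \infty$. If $d=1$, this means $\E X<\infty$,
and we apply the strong law of large numbers to the bound
$G_n \leq \sum_{0<|x|\leq n} X_x$.

Let $d \geq 2$. For $u>0$ put
\[
M_u = \sup_{\gamma} \frac{1}{|\gamma|} \sum_{i=1}^k \1\{X_{x_i} \geq u\}
\in [0,1],
\]
where $\gamma = (x_0,\dots,x_k)$ runs over the chains with $k \geq 1$. Let
$0<s\leq 1$. Deleting sites other than $\0$ from a chain does not increase
its length. So if $M_u > s$, there is a chain $\gamma = (x_0,\dots,x_k)$ with
$k > s|\gamma|$ and $X_{x_i} \geq u$ for all $i = 1,\dots,k$. Hence
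\[
\PP{M_u > s}
\leq \sum_{k=1}^\infty \ \sum_{\gamma = (x_0,\dots,x_k)}
p(u)^k e^{k - s|\gamma|}
\leq \sum_{k=1}^\infty z^k,
\qquad z := e\, p(u) \sum_{v \in \Z^d} e^{-s|v|}.
\]
It follows that $\PP{M_u > s} \leq 2z$, this being trivial when $z>1/2$. We
have $\sum_v e^{-s|v|} = \big(1 + \frac{2}{e^s-1}\big)^d \leq (3/s)^d$ and
$2e \leq 3^d$, so $2z \leq p(u)(9/s)^d$. Therefore
\[
\E M_u \leq \int_0^\infty \min\big\{1,\, p(u)(9/s)^d\big\}\, ds
= \frac{9d}{d-1}\, p(u)^{1/d} \leq 18\, p(u)^{1/d}.
\]
Writing $X_x = \int_0^\infty \1\{X_x \geq u\}\,du$, we conclude that
\[
\E \sup_{n \geq 1} \frac{G_n}{n} \leq \E \int_0^\infty M_u \, du
\leq 18 \int_0^\infty p(u)^{1/d}\, du < \infty. \qedhere
\]
\end{proof}

\section{Proof of (i) of Theorem \ref{thm main}}\label{sec linear}

Take $K$ from Lemma \ref{lem greedy} and set $\lambda = 4d\,e^{K+1}$. A
particle needs at least $|y-x|$ jumps to get from $x$ to $y$, and the time of
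its $m$-th jump has Laplace transform $(1+\lambda)^{-m}$. Summing over the
particles from $x$ gives
\[
\E\big[e^{-\lambda T(x,y)} \,\big|\, \eta\big]
\leq \eta(x)\,(1+\lambda)^{-|y-x|}.
\]
The sites of a chain $\gamma = (x_0,\dots,x_k)$ are distinct, so the times
$T(x_{i-1},x_i)$ are independent given $\eta$. Thus, if $|\gamma| = n$,
\[
\E\big[e^{-\lambda T(\gamma)} \,\big|\, \eta\big]
\leq (1+\lambda)^{-n} \prod_{i=0}^{k-1} \eta(x_i)
\leq (1+\lambda)^{-n}\, \eta(\0)\, e^{G_n}.
\]
Every chain of length $n$ is obtained from a nearest neighbor path of $n$
steps starting at $\0$ by marking the endpoints of some of the steps. So
there are at most $(2d)^n 2^n$ such chains. For the sum over all chains
\[
Z = \sum_{\gamma} e^{|\gamma| - \lambda T(\gamma)}
\]
we get
\[
\E[Z \mid \eta] \leq \eta(\0) \sum_{n=0}^\infty
\Big(\frac{4d\,e}{1+\lambda}\Big)^n e^{G_n} < \infty \quad \text{a.s.},
\]
by Lemma \ref{lem greedy} and because $4d\,e/(1+\lambda) < e^{-K}$. Hence
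$Z<\infty$ a.s. Each term of $Z$ is at most $Z$, so every chain $\gamma$
ending at $y$ satisfies $|y| \leq |\gamma| \leq \lambda T(\gamma) + \ln Z$.
By \eqref{fpp}, a.s.
\[
\A_t \subset \{y : |y| \leq \lambda t + \ln Z\}
\quad \text{for all } t \geq 0 .
\]
The spread is therefore linear, with $C = \lambda + 1$. \qed

\begin{rmk}
Condition \eqref{cond i} was used only through Lemma \ref{lem greedy}. A
chain of length at most $n$ lies in a connected set of $n+1$ sites. So the
argument gives linear spread whenever the greedy lattice animals with weights
distributed as $X$ a.s. grow at most linearly. A sharp criterion for their
linear growth is given in the recent preprint \cite{BSV26}. We do not use it,
and we do not obtain a necessary and sufficient condition for linear spread
when $d \geq 2$.
\end{rmk}

\section{Proof of Theorem \ref{thm super}}\label{sec superlinear}

Throughout this section $\E X = \infty$. Call a site $x$ \emph{rich} if
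$\eta(x) \geq 3$. This has positive probability, since $\mu$ has unbounded
support. For $m \in \N$ let
\[
H_x(m) = \inf\big\{t \geq 0 : \bar S^{(x,j)}_t = m
\text{ for some } j \leq \eta(x)\big\}
\]
be the time the particles from $x$ need to advance by $m$ in the first
coordinate. The process $\bar S$ is a simple random walk on $\Z$ with jump
rate $1/d$. So $H_x(m)$ is non-decreasing in $m$, and a.s. it is finite for
all $m$ and all $x$ with $\eta(x) \geq 1$.

\begin{lem}\label{lem three}
For $m \in \N$ we have $\E[H_x(m) \mid x \text{ is rich}] \leq 12\, d\, m^2$.
\end{lem}

\begin{proof}
By Fourier inversion and the bound $1-\cos\theta \geq 2\theta^2/\pi^2$ on
$[-\pi,\pi]$, for every $l \in \Z$
\[
\PP{\bar S_t = l} \leq \frac{1}{2\pi} \int_{-\pi}^{\pi}
e^{-t(1-\cos\theta)/d}\, d\theta \leq \sqrt{d/t}.
\]
By the reflection principle,
$\PP{\max_{s \leq t} \bar S_s < m} = \PP{-m \leq \bar S_t < m}
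\leq 2m\sqrt{d/t}$. A rich site has at least three independent particles, so
the expectation in question is at most
\[
\int_0^\infty \min\big\{1,\, (4dm^2/t)^{3/2}\big\}\, dt = 12\, d\, m^2 .
\qedhere
\]
\end{proof}

The next lemma constructs the relay.

\begin{lem}\label{lem relay}
There are random sites $y_1,y_2,\dots$ with $\bar y_k = k$ and a
deterministic $a \in (0,\infty)$ such that
\begin{itemize}
\item[(a)] $\omega_{y_1}, \omega_{y_2}, \dots$ are independent with law $\nu$;
\item[(b)] a.s. $\sigma(y_k) \leq ak$ for all large $k$.
\end{itemize}
\end{lem}

\begin{proof}
Set $y_0 = \0$. Given $y_0,\dots,y_{k-1}$, let $y_i$ be the last rich site
among them, with $i = 0$ if none is rich. Let $y_k$ be the site at which the
particles from $y_i$ first enter the hyperplane $\{x : \bar x = k\}$. By
\eqref{triangle},
\begin{equation}\label{step}
\sigma(y_k) \leq \sigma(y_i) + H_{y_i}(k-i).
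\end{equation}

Let $\F_k$ be generated by the $\omega_x$ with $\bar x < k$. By induction,
$y_1,\dots,y_k$ and $\omega_{y_0},\dots,\omega_{y_{k-1}}$ are
$\F_k$-measurable. For each fixed $y$ with $\bar y = k$, the element
$\omega_y$ has law $\nu$ and is independent of $\F_k$. Summing over the
possible values of $y_k$, we see that the same holds for $\omega_{y_k}$. This
proves (a).

Let $k_0 = 0$, let $k_1<k_2<\cdots$ be the indices $k \geq 1$ for which $y_k$
is rich, and put
\[
D_n = H_{y_{k_n}}(k_{n+1} - k_n), \qquad n \geq 0.
\]
By (a), the gaps $k_{n+1}-k_n$ are i.i.d.\ geometric. Also by (a), the
elements $\omega_{y_{k_n}}$, $n \geq 1$, are independent of the gaps and
i.i.d., their law being $\nu$ conditioned on the site being rich. So
$D_1,D_2,\dots$ are i.i.d., and Lemma \ref{lem three} gives
$\E D_1 \leq 12\, d\, \E(k_2-k_1)^2 < \infty$. Moreover $D_0<\infty$ a.s. If
$k_n < k \leq k_{n+1}$, then $n<k$, and iterating \eqref{step} yields
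\[
\sigma(y_k) \leq D_0 + \dots + D_n \leq D_0 + \dots + D_k .
\]
The strong law of large numbers now gives (b) with $a = \E D_1 + 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm super}]
Fix $C>0$, and set $R = C(a+1)$ and $q = \PP{\bar S_1 \geq R} \in (0,1)$.
Since $\bar S$ has independent increments, $\PP{\bar S_k \geq Rk} \geq q^k$
for $k \in \N$. By (a) of Lemma \ref{lem relay}, the events
\[
E_k = \big\{ \bar S^{(y_k,j)}_k \geq Rk
\text{ for some } j \leq \eta(y_k) \big\}, \qquad k \in \N,
\]
are independent. As $(1-q^k)^N \leq e^{-1}$ for $N \geq q^{-k}$, they satisfy
\[
\P(E_k) \geq (1-e^{-1})\, \mu\big([q^{-k},\infty)\big).
\]
By \eqref{integral test} with $B = 1/q$ and $\alpha = 1$, we have
$\sum_k \P(E_k) = \infty$. By the Borel--Cantelli lemma, a.s. infinitely many
$E_k$ occur.

Together with (b) of Lemma \ref{lem relay}, this shows that a.s. there are
infinitely many $k$ for which $E_k$ occurs and $\sigma(y_k) \leq ak$. For
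such $k$ put $t = (a+1)k$. By \eqref{triangle}, $\A_t$ contains a site whose
first coordinate is at least $k + Rk > Ct$. Thus a.s.
$\A_t \not\subset [-Ct,Ct]^d$ for arbitrarily large $t$.
\end{proof}

\section{Convergence of the series and proof of (ii) and (iii) of
Theorem \ref{thm main}}\label{sec series}

By Theorem \ref{thm super}, it remains to check that the hypotheses of (ii)
and (iii) both fail when $\E X<\infty$. In that case \eqref{integral test}
gives
\begin{equation}\label{summable}
\sum_{n=1}^\infty \mu\big([B^n,\infty)\big) < \infty
\quad \text{for every } B>1 .
\end{equation}
Choose $B>1$ with $\mu([0,B])>0$. By \eqref{summable}, the products
$\prod_{n=1}^m \mu([0,B^n])$ have a positive limit as $m \to \infty$, so
\eqref{cond ii} fails for this $B$. Since $n \ln^2 n \geq n$ for $n \geq 3$,
\eqref{summable} also shows that \eqref{cond iii} fails for every $B>1$. \qed

\end{document}
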